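# Greedy beats pure dynamic programming: a proof without rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jukna and Seiwert proved the first super-polynomial lower bounds for approximating tropical circuits, and deduced that greedy algorithms can approximate better than pure dynamic programming. We give a short, self-contained proof. The hard half concerns (max,+) circuits for hypergraph matching, and it follows from one inequality and a union bound. The inequality says that the output is at most three times the weight inside one of a few fixed vertex sets, each containing at most half of the vertices. Iterating the argument shows that even bipartite matching needs exponential size for every constant approximation factor, which answers a question of Jukna and Seiwert.

## 1. The theorem and what is new

Let $\mathcal F$ be a family of nonempty *feasible* subsets of a finite ground set. For nonnegative weights $x$, write $x(F)=\sum_{i\in F}x_i$. Let $f(x)$ be the maximum, or the minimum, of $x(F)$ over $F\in\mathcal F$. The indicator vector of a set $F$ is $1_F$.

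A *(max,+) circuit* $\Phi$ is a directed acyclic graph. Its input nodes hold variables or nonnegative constants. Every other node, a *gate*, computes the maximum or the sum of its two children, and one gate is the output. The *size* is the number of gates. The circuit *$r$-approximates* $f$ if $f(x)/r\le\Phi(x)\le f(x)$ for all $x\ge0$. For (min,+) circuits the condition is $f(x)\le\Phi(x)\le rf(x)$.

We write $v(x)$ for the value of node $v$. We discard nodes that have no path to the output, so a circuit of size $t$ has at most $2t+1$ nodes.

In the *$(m,k)$-matching problem*, the vertex set $V$ is the disjoint union of parts $V_1,\dots,V_k$ of size $m$. The ground elements are the $m^k$ *edges*, the sets with exactly one vertex in each part. The task is to compute the maximum weight of a perfect matching.

**Main Theorem** (Jukna and Seiwert [1], Results 6 and 2).

**(a)** *Let $m,k\ge2$ and $1\le r\le 2^k/9$. If a (max,+) circuit of size $t$ $r$-approximates the $(m,k)$-matching problem, then*
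$$2t+1\ \ge\ (3/e)^{3m/2^k}.$$
*In particular, $t=2^{\Omega(\sqrt m)}$ for $6\le k\le\log_2\sqrt m$.*

**(b)** *For all large $n$, there are at least $2^{2^n/n^3}$ matroids on $\{1,\dots,n\}$ for which every (min,+) circuit approximating the minimum weight of a basis, within any finite factor, has at least $2^n/n^3$ gates.*

The form of (a) stated in [1] is its last sentence.

The greedy algorithm is exact on matroids, by the Rado–Edmonds theorem. On matchings it achieves factor $k$. To see this, charge each optimal edge to the first greedy edge that meets it. That edge is at least as heavy and is charged at most $k$ times. In the other direction, $\max\{x_1,\,x_2+\dots+x_n\}$ needs only $n-1$ gates, while greedy loses a factor of almost $n-1$ on the weights $(1+\varepsilon,1,\dots,1)$. So the theorem gives the main conclusion of [1]: the approximation powers of greedy algorithms and pure dynamic programming are incomparable.

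**The previous proof.** In [1], part (a) is reached in five stages:

1. Pass to the exponent vectors produced by the circuit and determine their structure.
2. Prove a decomposition lemma for Minkowski circuits, valid simultaneously for all "norm measures". This lemma originates in [2].
3. Specialize it to approximating circuits, with one norm for each feasible set.
4. Translate the result into a "rectangle bound".
5. Count the perfect matchings that overlap both sides of a rectangle substantially.

The result reappears in a supplement to Jukna's book [3]. I know of no earlier proof that avoids the rectangle bound.

**What is new.**

- Section 2 proves (a) by evaluating the circuit directly, with no exponent vectors, norms, decomposition into products or rectangles. Nodes are classified once, independently of the input, by whether they touch more than half of the vertices. The resulting inequality, Lemma 1, replaces stages 1–4. Stage 5 becomes a standard tail bound for a single vertex set.
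- Section 3 proves (b). The matroids and the counting are those of [1]. The reduction to Boolean circuits is replaced by the standard zero test, which needs neither exponent vectors nor a lemma eliminating constants.
- Section 4 extends (a) to every factor $r$. This answers Problem 4 of [1], on bipartite matching. For $k=2$, the exponential bounds I know of concern exact computation [4, 5].

Sections 2 and 3 are the entire proof of the Main Theorem. Section 5 adds short proofs of the other two maximization results of [1], the rectangle bound and the factor hierarchy theorem. Result 3 of [1], a characterization that none of these lower bounds uses, is not treated here.

**Borrowed ideas.** Walking down a circuit to a balanced node goes back to Hyafil [6] and Valiant [7]. Vertex-disjointness is also the key property of the rectangles in [1]. Korhonen [8] used the supports of gates, their compatibility at sum gates, and a random solution to prove lower bounds for computing maximum-weight independent sets exactly.

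## 2. Proof of part (a)

Let $\Phi$ approximate the $(m,k)$-matching problem. All values are nonnegative, so every gate is at least as large as each of its children. Since $\Phi(0)\le f(0)=0$, all constants are $0$.

For a node $v$, let $S_v\subseteq V$ be the union of the edges whose variables occur at or below $v$.

**At a sum gate $v=u+w$, the sets $S_u$ and $S_w$ are disjoint.** Otherwise some edge $a$ at or below $u$ meets some edge $b$ at or below $w$, where possibly $a=b$. Then $x=1_{\{a,b\}}$ gives $\Phi(x)\ge u(x)+w(x)\ge2$, whereas $f(x)\le1$.

For $S\subseteq V$, let $x[S]$ be the total weight of all edges contained in $S$. This is monotone in $S$, and $x[S]+x[S']\le x[S\cup S']$ for disjoint $S,S'$. Hence induction from the inputs gives
$$v(x)\le x[S_v]. \tag{1}$$

Fix $x$. At a sum gate, call both children *active*. At a max gate, call one child attaining the maximum active. If $w$ is reached from $v$ by steps to active children, then
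$$v(x)\le w(x)+x[S_v\setminus S_w]. \tag{2}$$
For a single step, this is trivial at a max gate, and at a sum gate it is (1) applied to the other child. Along a path these inequalities add up, because the successive set differences are disjoint.

Call $v$ *small* if $|S_v|\le|V|/2$, and *large* otherwise. Input nodes are small because $m\ge2$. Put
$$T_v=S_v\ \text{ if $v$ is small},\qquad T_v=V\setminus S_v\ \text{ if $v$ is large}.$$
These sets do not depend on $x$, and each has at most $|V|/2$ vertices.

**Lemma 1.** *For every $x\ge0$ we have $\Phi(x)\le3\max_v x[T_v]$.*

*Proof.* Let $D=\max_v x[T_v]$. By (1), small nodes have value at most $D$, so we may assume that the output is large. Starting there, step to a large active child for as long as possible. We stop at a large gate $v$ whose active children are all small, so $v(x)\le2D$. By (2),
$$\Phi(x)\le v(x)+x[V\setminus S_v]\le3D. \qquad\square$$

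Now order each part $V_i$ independently and uniformly at random. Let $M$ be the perfect matching whose $j$-th edge consists of the $j$-th vertices of the parts.

**Lemma 2.** *Let $T\subseteq V$ and $\alpha>0$ satisfy $|T|\le\alpha|V|$. The probability that $T$ contains at least $3m\alpha^k$ edges of $M$ is at most $(e/3)^{3m\alpha^k}$.*

*Proof.* Put $d=\lceil3m\alpha^k\rceil$ and $\alpha_i=|T\cap V_i|/m$. The edges in $d$ given positions all lie in $T$ with probability at most $\prod_i\alpha_i^d$. By the AM–GM inequality this is at most $\alpha^{kd}$. So the probability in question is at most
$$\binom md\alpha^{kd}\le\Big(\frac{em\alpha^k}{d}\Big)^d\le(e/3)^d. \qquad\square$$

For every outcome $M$ we have $\Phi(1_M)\ge m/r\ge9m/2^k$. By Lemma 1, one of the at most $2t+1$ sets $T_v$ contains at least $3m/2^k$ edges of $M$. Lemma 2 with $\alpha=1/2$ and the union bound give
$$1\le(2t+1)(e/3)^{3m/2^k}.$$
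This proves (a). ∎

## 3. Proof of part (b)

For $y,z\ge0$, we have $\min(y,z)=0$ exactly when $y=0$ **or** $z=0$. We have $y+z=0$ exactly when $y=0$ **and** $z=0$. If $f\le\Phi\le rf$, then $\Phi(x)=0$ exactly when $f(x)=0$, that is, when $\{i:x_i=0\}$ contains a feasible set.

Replace $\min$ by $\vee$, replace $+$ by $\wedge$, and replace each input by the truth value of "this input is $0$". The result is a monotone Boolean circuit of the same size that decides whether a set contains a feasible set. This is Result 1 of [1].

The number of Boolean functions computed by such circuits with at most $t$ gates is at most $(2(t+n+2)^2)^t$. For $t=\lfloor2^n/n^3\rfloor$, this is $2^{O(2^n/n^2)}$.

There are many more matroids than that, by the construction of Knuth [9] and Graham and Sloane [10]. Colour each $\lfloor n/2\rfloor$-subset of $\{1,\dots,n\}$ by its sum modulo $n$. Exchanging one element for another changes the colour. Some colour class $\mathcal H$ has size $\Omega(2^n/n^{3/2})$.

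For each $\mathcal G\subseteq\mathcal H$, the $\lfloor n/2\rfloor$-sets outside $\mathcal G$ are the bases of a matroid. To check the exchange axiom, take two such sets $A,B$ and an element $a\in A\setminus B$. If $B\setminus A=\{b\}$, then $A-a+b=B$ is a basis. Otherwise there are at least two sets $A-a+b$ with $b\in B\setminus A$. They have different colours, so one of them is outside $\mathcal G$.

These $2^{|\mathcal H|}=2^{\Omega(2^n/n^{3/2})}$ matroids give distinct Boolean functions. All but $2^{O(2^n/n^2)}$ of them therefore need more than $t$ gates. This proves (b). ∎

## 4. A stronger bound, for every factor

Lemma 1 uses the threshold $|V|/2$. A smaller threshold removes the restriction on $r$.

**Theorem 3.** *Let $m,k\ge2$ and $r\ge1$. If a (max,+) circuit of size $t$ $r$-approximates the $(m,k)$-matching problem, then*
$$(2t+1)^2\ \ge\ (3/e)^{\,3m/(12r)^{k/(k-1)}}.$$

For bipartite matching this reads $2t+1\ge(3/e)^{m/(96r^2)}$. Problem 4 of [1] asks whether polynomial size suffices for $r=2$, the greedy factor. The answer is no. In fact, polynomial size forces $r=\Omega(\sqrt{m/\log m})$.

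*Proof.* Put $\alpha=(12r)^{-1/(k-1)}$ and $s=\alpha|V|$. The exponent in the theorem is $3m\alpha^k$. If $\alpha m<1$, it is below $3$ and the claim is trivial. So assume $\alpha m\ge1$.

Now call $v$ *small* if $|S_v|\le s$, and *large* otherwise. Input nodes are again small. Let $\mathcal T$ consist of those sets $S_v$ and $S_v\setminus S_w$ (for $w\ne v$) that have at most $s$ vertices. Then $|\mathcal T|\le(2t+1)^2$.

Fix $x$ and put $D=\max_{T\in\mathcal T}x[T]$. By (1), small nodes have value at most $D$. We show by induction that every large node $v$ satisfies
$$v(x)\le(4\lambda-1)D,\qquad\text{where }\lambda=|S_v|/s>1.$$

From $v$, step to active children for as long as possible while keeping $|S_v\setminus S_w|\le s$ for the current node $w$. At the final node $w$, inequality (2) gives $v(x)\le D+w(x)$. If $w$ is an input, then $v(x)\le2D$ and we are done.

Otherwise $w(x)$ is the sum of the values of its one or two active children. Each such child $u$ has $|S_u|/s<\lambda-1$, because the walk stopped. There are three cases.

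- If no active child is large, then $v(x)\le3D$.
- If exactly one is large, induction gives $v(x)\le2D+(4(\lambda-1)-1)D$.
- If two are large, their vertex sets are disjoint subsets of $S_v$, and induction gives $v(x)\le D+(4\lambda-2)D$.

Each bound is at most $(4\lambda-1)D$, which completes the induction.

It follows that $\Phi(x)\le4D/\alpha$. For $x=1_M$ we get $D\ge\alpha m/(4r)=3m\alpha^k$. So for every $M$, some set of $\mathcal T$ contains at least $3m\alpha^k$ edges of $M$. Lemma 2 and the union bound over $\mathcal T$ finish the proof. ∎

## 5. The rectangle bound and the factor hierarchy

Nothing above uses this section. It shows that working with values also shortens Results 4 and 5 of [1].

A *rectangle below* $\mathcal F$ is a pair of families $(\mathcal A,\mathcal B)$ such that any $A\in\mathcal A$ and $B\in\mathcal B$ are disjoint and lie in a common feasible set.

**Theorem 4 (rectangle bound).** *Let $\Phi$ $r$-approximate the maximization problem on $\mathcal F$, and let $0<\gamma<1$. There are rectangles $(\mathcal A_v,\mathcal B_v)$ below $\mathcal F$, one for each node, with the following property. If $F\in\mathcal F$ and $p=|F|/r\ge1/\gamma$, then for some node $v$ there are subsets $A\in\mathcal A_v$ and $B\in\mathcal B_v$ of $F$ with*
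$$|A\cup B|\ge p,\qquad|A|>\gamma p/2,\qquad|B|\ge(1-\gamma)p.$$
*If $\gamma p\ge2$, then $v$ is a gate.*

The statement in [1] counts only gates, also when $1\le\gamma p<2$. In that range the descent in [1], like the one below, can stop at an input node, so we count input nodes there explicitly.

*Proof.* Define
$$\mathcal A_v=\{A: v(x)\ge x(A)\text{ for all }x\ge0\},$$
$$\mathcal B_v=\{B:\Phi(x)\ge v(x)+x(B)\text{ for all }x\ge0\}.$$
For such $A$ and $B$ we have $x(A)+x(B)\le f(x)$. Taking $x=1_{A\cup B}$ shows that they are disjoint and lie in a common feasible set.

As before, all constants are $0$. Evaluate $\Phi$ at $1_F$ and unfold it into a tree, keeping only active children. No variable $x_i$ labels two leaves, since otherwise $\Phi(1_{\{i\}})\ge2$.

For a tree node $v$, let $A$ consist of the elements of $F$ that label leaves of its subtree. Let $B$ consist of the elements of $F$ that label the other leaves. On every input, a max gate is at least its kept child, so $A\in\mathcal A_v$ and $B\in\mathcal B_v$. Moreover, $|A|=v(1_F)$ and $|A|+|B|=\Phi(1_F)\ge p$.

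Descend from the root, always to a child of largest value, until the value is at most $\gamma p$. This happens eventually, since leaves have value at most $1\le\gamma p$. Each step keeps at least half of the value, so at the final node $\gamma p/2<|A|\le\gamma p$. This gives the three inequalities. If $\gamma p\ge2$, then $|A|>1$, so the node is a gate. ∎

**Corollary 5 (factor hierarchy).** *Let $m$ be a prime power, $1\le d<m$ and $0<\gamma<1$. Let $\mathcal F$ consist of the graphs, in $\mathbb F_m^2$, of the $m^d$ polynomials of degree less than $d$. The maximization problem on $\mathcal F$ can be approximated within $m/d$ using at most $3m^2$ gates. Approximating it within $(1-\gamma)m/d$ requires at least $m^{\gamma d/2}$ gates.*

*Proof.* The upper bound is as in [1]. Let $y_1,\dots,y_m$ be the maximum weights on the $m$ vertical lines. Compute the sum of the $d$ largest by the recursion $g_{i,j}=\max(g_{i-1,j},\,g_{i-1,j-1}+y_i)$, with zero boundary values. This uses $m(m-1)+2md\le3m^2$ gates in total. The result is at most $f$ by interpolation, and at least $(d/m)f$ by averaging.

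For the lower bound, the circuit must read all $m^2$ variables, so its size is at least $m^2/2\ge m$. This settles the case $\gamma d\le2$.

Otherwise apply Theorem 4, with $p=d/(1-\gamma)$. It assigns to each $F$ a gate and sets $A,B\subseteq F$ with $|A|>\gamma d/2$ and $|B|\ge d$. Suppose $F'$ is assigned the same gate, with sets $A',B'$. Then $A\cup B'$ lies in a feasible set. That set shares at least $d$ points with $F'$, so it equals $F'$.

Thus all graphs assigned to this gate contain $A$. By interpolation there are at most $m^{d-\min(|A|,d)}\le m^{d-\gamma d/2}$ of them. There are $m^d$ graphs in total, so there are at least $m^{\gamma d/2}$ gates. ∎
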